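# Chiral Polaritonics beyond Model Emitters: The Ground-State Energy and the Saturation of Enantiomer Discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum field of a single-handedness cavity gives two enantiomers different energies. Both the chiral Hopfield model and *ab initio* calculations have suggested that this difference grows as $\sqrt N$ with the number of molecules. We derive the ground-state energy of $N$ minimally coupled molecules in closed form, with a proven error of order $1/N$. No harmonic approximation, level truncation or multipole expansion is made, and the main hypothesis is that the photons do not condense. For a helical mode the result holds uniformly in the collective coupling. It shows that the discrimination is bounded in $N$ and saturates at a value independent of the mode volume. We express this value through the optical rotation and polarizability of one molecule, trace the $\sqrt N$ law of the Hopfield model to a violated sum rule, and discuss the consequences for homochirality.

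---

When many molecules share a confined optical mode, their excitations hybridize with it into polaritons, whose splitting grows with the size of the ensemble [1]. The same coupling shifts the ground state, even in the dark. If the mode has a definite handedness [2,3], the shift differs between a chiral molecule and its mirror image. The difference is minute for one molecule, so any use in enantiomer separation depends on how it scales with the number of molecules $N$.

Schäfer and Baranov solved a chiral Hopfield model of identical emitters, each with one harmonic transition [4]. Their ground-state discrimination grows as $N$ at moderate coupling and as $\sqrt N$ at large coupling. Riso et al. fitted a $\sqrt N$ law to coupled-cluster energies and concluded that the effect grows without bound [5]. Later work has treated the vacuum shift perturbatively [6], refined the electronic-structure methods [7], and extended the emitter models to mixtures, imperfect cavities and chiral plasmons [8–10].

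Related work on achiral systems includes thermodynamic and large-$N$ theories of dipoles in a cavity [11,12], perturbative many-molecule energies [13], and Gaussian fluctuations of multilevel molecules in nonuniform fields [14,15]. To our knowledge, these studies neither bound the error of the Gaussian approximation for molecular Hamiltonians nor determine the large-$N$ limit of the chiral splitting.

In this letter we do both. We work with the minimal-coupling Hamiltonian that underlies Refs. [4,5], prove a formula for its ground-state energy, and show that the $\sqrt N$ growth does not persist in a stable system. All proofs are in the Supplemental Information (SI).

We use atomic units. The field has $M$ modes,

$$\mathbf A(\mathbf r)=g\sum_{\nu=1}^M q_\nu\,\mathbf f_\nu(\mathbf r),\qquad g=(\varepsilon_0V)^{-1/2},$$

with real, smooth, bounded and divergence-free $\mathbf f_\nu$ and frequencies $\omega_\nu>0$. The nuclei are clamped. As in Ref. [4], we omit the spin Zeeman term and intermolecular Coulomb forces. The Hamiltonian is

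$$H_N=\sum_{n=1}^N h_n(gq)+\frac12\sum_\nu\left(p_\nu^2+\omega_\nu^2q_\nu^2\right),\qquad h_n(a)=h_n+a\cdot j_n+\tfrac12\,a\cdot d_n\,a, \tag{1}$$

where

$$j_{n\nu}=\sum_{i\in n}\mathbf f_\nu(\mathbf r_i)\cdot\mathbf p_i,\qquad d_{n,\nu\nu'}=\sum_{i\in n}\mathbf f_\nu(\mathbf r_i)\cdot\mathbf f_{\nu'}(\mathbf r_i).$$

Here $h_n$ is the full electronic Hamiltonian of molecule $n$, which has $Z_n$ electrons. Its ground state $\phi_n$ is nondegenerate, has energy zero, and lies at least $\Delta>0$ below the rest of the spectrum. The molecules are drawn from finitely many species, with arbitrary positions, orientations and handedness.

We treat two settings, with $g_0$ and $G$ arbitrary fixed numbers.

- **(A) Helical field, $g\le g_0$.** The field is the standing wave $\mathbf f_1=(\cos kz,-\lambda\sin kz,0)$ of Ref. [4], with $\lambda=\pm1$ and $\omega=ck$. We may add $\mathbf f_2(z)=\mathbf f_1(z+\pi/2k)$ at the same frequency, which gives the two-mode field of Ref. [5]. The collective coupling $Ng^2$ is unrestricted.
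- **(B) Arbitrary modes, $Ng^2\le G$.** This covers any finite set of modes, including those of imperfect chiral cavities, at bounded concentration.

Let $e_n(a)=\inf\operatorname{spec}h_n(a)$ be the energy of a molecule in a static field, and let $\omega=\operatorname{diag}(\omega_\nu)$. We assume that for some $\sigma>0$ and all $a\in\mathbb R^M$,

$$\sum_n e_n(a)+\frac{a\cdot\omega^2a}{2g^2}\ \ge\ \sigma N\min(|a|^2,1). \tag{2}$$

This says that a static cavity field costs energy. Some such condition is necessary, since a left side that is negative and of order $N$ leads to photon condensation.

We call a molecule *diamagnetic* if $e_n(a)\ge\sigma\min(|a|^2,1)$ in every position and orientation. Diamagnetic molecules satisfy (2) for all $N$ and $g$. The SI proves that one- and two-electron molecules are diamagnetic in setting (A), and that all molecules satisfy (2) when $Ng^2$ is below a threshold. For larger molecules above that threshold, (2) is a hypothesis.

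Each molecule enters the solution through its response at imaginary frequency $u$,

$$s_{n,\nu\nu'}(u)=\langle\phi_n|d_{n,\nu\nu'}|\phi_n\rangle-2\Big\langle j_{n\nu}\phi_n\Big|\frac{h_n}{h_n^2+u^2}\Big|j_{n\nu'}\phi_n\Big\rangle . \tag{3}$$

**Main result.** *In either setting, and under condition (2), the ground-state energy $E_N=\inf\operatorname{spec}H_N$ satisfies $|E_N-\mathcal E_N|\le C/N$ for all $N\geq1$, where*

$$\mathcal E_N=\frac12\sum_\nu\omega_\nu+\frac1{2\pi}\int_0^\infty du\,\ln\det\Big[1+g^2(\omega^2+u^2)^{-1}\sum_n s_n(u)\Big]. \tag{4}$$

*The constant $C$ depends on the species, the modes, $\sigma$, and $g_0$ or $G$. It does not depend on $N$, on $g$, or on the composition and arrangement of the sample.*

For harmonic matter, Eq. (4) is the familiar sum over zero-point energies [16,17]. The new statement is that it holds for the anharmonic Hamiltonian (1), and that in setting (A) the error stays $O(1/N)$ as $Ng^2\to\infty$.

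We now consider setting (A), with (2) valid for both helicities. The discrimination is $\delta E_N=E_N^{\lambda=+1}-E_N^{\lambda=-1}$. By reflection symmetry, this is also the energy difference between a sample and its mirror image in one cavity. Equation (4) implies

$$|\delta E_N|\le C\qquad\text{for all }N\text{ and all }g\le g_0. \tag{5}$$

The reason is that the only part of the energy that can grow with $N$ is the zero-point energy of the dressed frequency $\Omega=(\omega^2+g^2\sum_nZ_n)^{1/2}$. Because $|\mathbf f_\nu|=1$ everywhere, this frequency counts electrons and is blind to handedness.

For the single standing wave, let $\bar s_\lambda=N^{-1}\sum_ns_n$. Then

$$\delta E_N=\frac1{2\pi}\int_0^\infty du\,\ln\frac{\omega^2+u^2+Ng^2\bar s_+(u)}{\omega^2+u^2+Ng^2\bar s_-(u)}+O(1/N). \tag{6}$$

Suppose the molecules are diamagnetic and $\bar s_\pm$ converge as $N\to\infty$, as they do for independent random orientations. At fixed $g$ the discrimination then saturates:

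$$\lim_{N\to\infty}\delta E_N=\frac1{2\pi}\int_0^\infty du\,\ln\frac{\bar s_+(u)}{\bar s_-(u)}. \tag{7}$$

The mode volume has dropped out. This limit is the splitting of the entire sample, so the splitting per molecule vanishes as $1/N$.

For an isotropic sample of molecules much smaller than the wavelength, the result involves only standard spectroscopic data. Let $\epsilon_l$ be the excitation energies, $\boldsymbol\mu$ and $\mathbf m$ the electric and magnetic dipoles, and $R_l=\operatorname{Im}(\boldsymbol\mu_{0l}\cdot\mathbf m_{l0})$ the rotatory strengths. The polarizability and the optical-rotation parameter are

$$\alpha(u)=\frac23\sum_l\frac{\epsilon_l|\boldsymbol\mu_{0l}|^2}{\epsilon_l^2+u^2},\qquad \beta(u)=\frac23\sum_l\frac{R_l}{\epsilon_l^2+u^2}.$$

If the static magnetizability is negative, the integral in Eq. (6) equals, up to $O(k^2)$ uniformly in $Ng^2$,

$$\delta E^{(1)}=\frac{2k}{\pi}\int_0^\infty \frac{Ng^2u^2\beta(u)\,du}{\omega^2+u^2+Ng^2u^2\alpha(u)}\ \xrightarrow{\ Ng^2\to\infty\ }\ \frac{2k}{\pi}\int_0^\infty\frac{\beta(u)}{\alpha(u)}\,du . \tag{8}$$

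For the two-mode field the value doubles.

Equation (8) explains the $\sqrt N$ law of the Hopfield model. At large $u$ we have $\alpha\simeq Z/u^2$, while the $1/u^2$ term of $\beta$ is proportional to $\sum_lR_l$. An emitter with a single chiral transition has $\sum_lR_l\ne0$. Its ratio $\beta/\alpha$ tends to a constant, and the integral is cut off only at $u\sim\Omega\propto\sqrt N$. A molecule obeys Condon's sum rule $\sum_lR_l=0$ [18], and the integral converges. One transition suffices for a resonant Rabi splitting, but the vacuum energy samples the whole spectrum.

The sum rule also gives a simple ceiling. Define the chirality factor of each transition by $R_l=c\,\xi_l|\boldsymbol\mu_{0l}|^2$, as in Ref. [4]. If the rotatory strength is confined to a band $[\epsilon_-,\epsilon_+]$ in which $|\xi_l|\le\xi_0$, then for every $N$ and every mode volume

$$|\delta E^{(1)}|\le\xi_0\,\frac{\omega}{\epsilon_-}\,(\epsilon_+-\epsilon_-). \tag{9}$$

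A narrow exciton couplet approaches equality. For the value $\xi_0\approx3.7\times10^{-5}$ used in Ref. [4], a resonant cavity and a band 0.1 eV wide, the ceiling is 3.7 μeV for the whole sample.

These results constrain cavity-based routes to homochirality. In both settings, replacing one molecule by its mirror image changes $E_N$ by at most $C/N$, provided (2) holds for both samples. Suppose the enantiomers interconvert at temperature $T$ while electrons and photons remain in their ground state. The mean excess is then bounded by a fixed *number* of molecules,

$$|\langle N_L-N_R\rangle|\le\frac{C}{2k_BT}. \tag{10}$$

For large $N$ this is far below the statistical imbalance $\sqrt N$ of a racemate.

We have obtained the ground-state energy of a molecular ensemble in a chiral cavity up to $O(1/N)$ and shown that its enantiomer discrimination saturates. The constant $C$ is not optimized and is not proportional to the molecular chirality, so the error term is guaranteed to be negligible only at large $N$. The result concerns finitely many lossless modes. It does not limit resonant or driven discrimination, nor the extensive Casimir–Polder shifts produced by a continuum of modes [19]. Those are the natural places to look for a selectivity that grows with the sample.

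---

# Supplemental Information

## S1. Molecular operators

Throughout, $C$ and $\gamma$ denote large and small positive constants with the dependence stated in the main result. Their values may change from line to line.

The proof uses only the following properties, where $Q_n=1-|\phi_n\rangle\langle\phi_n|$:

$$h_n\ge\Delta Q_n,\qquad j_{n\nu}^2\le C(h_n+1),\qquad 0\le d_n\le C,\qquad e_n(a)\ge-C. \tag{S1}$$

For Coulomb molecules, the second follows from Hardy's inequality. The last follows from Hardy's inequality and the diamagnetic inequality $|(\mathbf p+\mathbf A)\psi|\ge|\nabla|\psi||$ [20].

In addition, $h_n$ and $\phi_n$ are real and $j_n$ is purely imaginary. Hence $\langle\phi_n|j_n|\phi_n\rangle=0$, and $s_n$ is real and symmetric. In setting (A), $\mathbf f_\nu\cdot\mathbf f_{\nu'}=\delta_{\nu\nu'}$ everywhere, so $d_n=Z_n$ is a number.

For normalized $\psi$, splitting off the component along $\phi_n$ gives

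$$|\langle\psi|j_{n\nu}|\psi\rangle|\le C\|Q_n\psi\|\big(1+\|(h_n+1)^{1/2}Q_n\psi\|\big)\le C\langle\psi|h_n|\psi\rangle^{1/2}.$$

Therefore, for a fixed constant $C_1$,

$$h_n(a)\ge\tfrac12h_n-C_1|a|^2. \tag{S2}$$

## S2. Deriving the ground-state energy

We adapt three known tools: localization in the number of excitations, as used in the Bogoliubov theory of Bose gases [21]; the parity cancellation of cubic terms [22]; and the pull-through formula [23]. The additional difficulty is that in setting (A) the photon frequency $\Omega$ diverges with $N$, so every estimate must be uniform in it.

### Reduction to finitely many levels

Compress each molecule to increasing, real, finite-dimensional subspaces that contain $\phi_n$ and whose union is a form core of $h_n$. Compression preserves (S1) and (2) with the same constants.

At fixed $N$, the compressed energies converge to $E_N$ by the variational principle. The compressed resolvents converge strongly, so $s_n(u)$ converges pointwise. Then $\mathcal E_N$ converges by dominated convergence, using (S7) and (S8) below. It therefore suffices to treat finitely many levels, with constants independent of their number.

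### Bosonic representation

Define $\Omega^2=\omega^2+g^2\sum_n\langle\phi_n|d_n|\phi_n\rangle$ and rotate the coordinates $q$ so that this matrix is diagonal. Write $q_\nu=(b_\nu+b_\nu^\dagger)/\sqrt{2\Omega_\nu}$. In both settings,

$$g\le C,\qquad \gamma\le\Omega_\nu\le C\sqrt N,\qquad g/\Omega_\nu\le CN^{-1/2}. \tag{S3}$$

Let $l$ label the excited levels of all molecules, and write $l\in n$ for those of molecule $n$. Choose their phases so that the vectors $v_l=\langle l|j_n|\phi_n\rangle\in\mathbb R^M$ are real. By (S1), $\sum_{l\in n}|v_l|^2\le C$.

Assign a boson $c_l$ to each level, and set $\mathcal N_n=\sum_{l\in n}c_l^\dagger c_l$ and $\mathcal N=\sum_n\mathcal N_n$. The physical states are those with every $\mathcal N_n\le1$. If $P$ projects onto them, then exactly

$$H_N=\tfrac12\operatorname{Tr}\Omega+P\,(H_0+W_2+W_3+W_4)\,P,$$

with

$$H_0=\sum_l\epsilon_lc_l^\dagger c_l+\sum_\nu\Omega_\nu b_\nu^\dagger b_\nu,\qquad W_2=g\sum_l q\cdot v_l\,(c_l+c_l^\dagger),$$

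$$W_3=g\,q\cdot J+\frac{g^2}2\sum_n\sum_{l\in n}\big(q\cdot\langle l|d_n|\phi_n\rangle q\;c_l^\dagger+\text{h.c.}\big),\qquad J=\sum_n\sum_{l,m\in n}\langle l|j_n|m\rangle c_l^\dagger c_m,$$

$$W_4=\frac{g^2}2\sum_n\sum_{l,m\in n}q\cdot\big\langle l\big|d_n-\langle\phi_n|d_n|\phi_n\rangle\big|m\big\rangle q\;c_l^\dagger c_m .$$

In setting (A), the terms of $W_3$ and $W_4$ containing $d_n$ vanish. Under the parity of the total boson number, $W_3$ is odd, while $H_0$, $W_2$, $W_4$ and $P$ are even.

Introduce the norm $\|\psi\|_+=\|(H_0+1)^{1/2}\psi\|$. Since $\|b_\nu\psi\|\le\Omega_\nu^{-1/2}\|\psi\|_+$, Eq. (S3) gives

$$|\langle\chi|gq_\nu|\psi\rangle|\le\frac{g}{\sqrt{2\Omega_\nu}}\big(\|b_\nu\chi\|\|\psi\|+\|\chi\|\|b_\nu\psi\|\big)\le\frac C{\sqrt N}\|\chi\|_+\|\psi\|_+ . \tag{S4}$$

The non-quadratic terms obey

$$|\langle\chi|W_3|\psi\rangle|\le\frac C{\sqrt N}\|\chi\|_+\|(\mathcal N+1)^{1/2}\psi\|_+, \tag{S5}$$

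$$|\langle\psi|W_4|\psi\rangle|\le\frac CN\|(\mathcal N+1)^{1/2}\psi\|_+^2 . \tag{S6}$$

To prove (S5), note that $(Q_nj_{n\nu}Q_n)^2\le Ch_n$. The Cauchy–Schwarz inequality in each sector of fixed $\mathcal N$ then gives $J_\nu^2\le C\mathcal NH_0$. We write

$$\langle\chi|gq_\nu J_\nu|\psi\rangle=\frac g{\sqrt{2\Omega_\nu}}\Big[\langle b_\nu\chi|J_\nu\psi\rangle+\big\langle J_\nu(\mathcal N+1)^{-1/2}\chi\,\big|\,b_\nu(\mathcal N+1)^{1/2}\psi\big\rangle\Big].$$

Each term in the bracket is at most $C\Omega_\nu^{-1/2}\|\chi\|_+\|(\mathcal N+1)^{1/2}\psi\|_+$, and (S3) supplies the factor $N^{-1/2}$.

The terms containing $d_n$ occur only in setting (B), where $g^2\le G/N$. For these we use $\|q_\nu\psi\|\le C\|\psi\|_+$. Their matter factor is bounded by $C\sqrt N(\mathcal N+1)^{1/2}$ in $W_3$ and by $C\mathcal N$ in $W_4$. This completes (S5) and gives (S6).

### Multilevel Hopfield model

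The operator $H_2=H_0+W_2$ describes coupled oscillators with force-constant matrix $K=D(1+S)D$. Here $D=\operatorname{diag}(\Omega_\nu,\epsilon_l)$, and $S$ is symmetric with only the off-diagonal blocks $S_{\nu l}=g\,v_{l\nu}\sqrt{2/\epsilon_l}/\Omega_\nu$. Set

$$\Pi(u)=\sum_l\frac{2\epsilon_l\,v_lv_l^T}{\epsilon_l^2+u^2},\qquad\text{so that}\qquad \|S\|^2=\|\Omega^{-1}g^2\Pi(0)\Omega^{-1}\|.$$

Expanding (2) to second order in $a$ gives $\Omega^2-g^2\Pi(0)\ge2\sigma Ng^2$. Since $\Pi(0)\le CN$, there is a constant $\kappa<1$ such that

$$0\le g^2\Pi(u)\le g^2\Pi(0)\le\kappa^2\Omega^2,\qquad\|S\|\le\kappa. \tag{S7}$$

Thus $H_2$ has a unique ground state $\Psi$, which is an even Gaussian. Its gap is at least $\sqrt{1-\kappa}\,\min(\Delta,\Omega_\nu)\geq\gamma$.

The identity $\int_0^\infty\ln\frac{u^2+x^2}{u^2+y^2}\,du=\pi(x-y)$ and the Schur complement give its energy:

$$E^{(2)}=\tfrac12\operatorname{Tr}(K^{1/2}-D)=\frac1{2\pi}\int_0^\infty du\,\ln\det\big[1-(\Omega^2+u^2)^{-1}g^2\Pi(u)\big]. \tag{S8}$$

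The same identity shows that $\mathcal E_N=\frac12\operatorname{Tr}\Omega+E^{(2)}$.

We have $\ln(1-x)\ge-x/(1-\kappa^2)$ on $[0,\kappa^2]$, and $\int_0^\infty\operatorname{Tr}\Pi\,du=\pi\sum_l|v_l|^2\le CN$. Together with (S3), these give

$$-C\le E^{(2)}\le0. \tag{S9}$$

The same bound applies to $H_0\pm W_2/\kappa'$ with $\kappa'=(1+\kappa)/2$. Hence $\pm W_2\le\kappa'H_0+C$, and $X=H_2-E^{(2)}$ satisfies

$$(1-\kappa')H_0-C\le X\le C(H_0+1).$$

Combining this with $X\ge0$ and with the gap yields

$$\|\Psi\|_+\le C,\qquad X+\epsilon\ge\gamma(H_0+1+\epsilon)\ \ (\epsilon\ge\Delta),\qquad\langle\psi|X|\psi\rangle\ge\gamma\|\psi\|_+^2\ \ (\psi\perp\Psi). \tag{S10}$$

### Double excitations and the upper bound

Commuting annihilation operators through $X\Psi=0$ gives

$$(X+\epsilon_l)\,c_l\Psi=-g\,q\cdot v_l\,\Psi,$$

$$(X+\epsilon_l+\epsilon_m)\,c_lc_m\Psi=-g\,q\cdot(v_lc_m+v_mc_l)\Psi .$$

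Take scalar products with $c_l\Psi$ and $c_lc_m\Psi$, respectively, and use (S4) and (S10). This gives

$$\|(H_0+1+\epsilon_l)^{1/2}c_l\Psi\|\le\frac{C|v_l|}{\sqrt N},\qquad\|(H_0+1+\epsilon_l+\epsilon_m)^{1/2}c_lc_m\Psi\|\le\frac{C|v_l||v_m|}N .$$

Square the first inequality and sum over all $l$. Square the second, sum over $l,m\in n$ and then over $n$, and use $1-P\le\sum_n\mathcal N_n(\mathcal N_n-1)$. The results are

$$\|(\mathcal N+1)^{1/2}\Psi\|_+\le C,\qquad\|(1-P)\Psi\|_+^2\le C/N. \tag{S11}$$

Now use $P\Psi$ as a trial state. Because $X\Psi=0$,

$$\langle P\Psi|X|P\Psi\rangle=\langle(1-P)\Psi|X|(1-P)\Psi\rangle\le C/N .$$

The expectation of $W_3$ vanishes by parity. That of $W_4$ is $O(1/N)$ by (S6) and (S11). Since $\|P\Psi\|^2\ge1-C/N$, we obtain $E_N\le\mathcal E_N+C/N$ for large $N$.

### Lower bound

*States with few excitations.* Let $\psi$ be a physical state supported on $\mathcal N\le\delta N$, with $N\ge1/\delta$. Decompose it in the bosonic space as

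$$\psi=z\Psi+\psi_e+\psi_o,$$

where $\psi_o$ is odd and $\psi_e$ is even and orthogonal to $\Psi$. By (S10), $\langle\psi|X|\psi\rangle\ge\gamma(\|\psi_e\|_+^2+\|\psi_o\|_+^2)$.

Both parity components of $\psi$ are supported on $\mathcal N\le\delta N$. Applying that projection to each summand and using (S11), we find

$$\|(\mathcal N+1)^{1/2}(z\Psi+\psi_e)\|_+\le C|z|+\sqrt{2\delta N}\,\|\psi_e\|_+,$$

$$\|(\mathcal N+1)^{1/2}\psi_o\|_+\le\sqrt{2\delta N}\,\|\psi_o\|_+ .$$

Since $W_3$ connects only opposite parities, (S5) and (S6) give

$$|\langle W_3\rangle|\le C\|\psi_o\|_+\big(|z|N^{-1/2}+\sqrt\delta\,\|\psi_e\|_+\big),$$

$$|\langle W_4\rangle|\le C\big(|z|^2/N+\delta\|\psi_e\|_+^2+\delta\|\psi_o\|_+^2\big).$$

Fix $\delta$ small enough, independently of $N$. Young's inequality then gives

$$\langle\psi|H_N-\mathcal E_N|\psi\rangle\ge\gamma\big(\|\psi_e\|_+^2+\|\psi_o\|_+^2\big)-C|z|^2/N. \tag{S12}$$

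*States with many excitations.* At fixed $q$, put $a=gq$ and $Y=\sum_nh_n(a)+\frac12q\cdot\omega^2q$.

For $|a|\le1$, conditions (2) and (S2) give

$$Y\ge\sigma N|a|^2,\qquad Y\ge\tfrac\Delta2\mathcal N-C_1N|a|^2+\gamma|q|^2 .$$

For $|a|>1$, conditions (2) and (S1) give

$$Y\ge\sigma N\ge\sigma\mathcal N,\qquad Y\ge-CN+\gamma|q|^2 .$$

In each case a positive combination of the inequalities eliminates the negative term. Dropping the photon kinetic energy, we obtain on the physical space

$$H_N\ge\gamma\,(\mathcal N+|q|^2). \tag{S13}$$

*Joining the two regions.* Choose real functions $\chi_1,\chi_2$ of $\mathcal N$ with $\chi_1^2+\chi_2^2=1$ and increments $O(1/N)$. Let $\chi_1$ vanish for $\mathcal N\ge\delta N$ and $\chi_2$ vanish for $\mathcal N\le\delta N/2$. Then

$$H_N=\sum_i\chi_iH_N\chi_i+\tfrac12\sum_i[\chi_i,[\chi_i,H_N]].$$

Only the terms of $H_N$ linear in $c_l$ or $c_l^\dagger$ contribute to the commutators. They change $\mathcal N$ by one, so their matrix elements are multiplied by $O(N^{-2})$. Their matter factors have norm at most $C\sqrt N\sqrt{\mathcal N+1}\le CN$, and their photon factors are $gq_\nu$ or $g^2q_\nu q_{\nu'}$. Hence

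$$H_N\ge\sum_i\chi_i\Big[H_N-\frac CN(1+|q|^2)\Big]\chi_i .$$

In the first region, $\langle1+|q|^2\rangle\le C\|\psi\|_+^2\le C(|z|^2+\|\psi_e\|_+^2+\|\psi_o\|_+^2)$. By (S12), the bracket is at least $\mathcal E_N-C/N$ for large $N$.

In the second region, (S13) shows that the bracket is at least $\gamma\delta N/2-C/N$ for large $N$. This exceeds $\mathcal E_N$, because $\mathcal E_N\le C\sqrt N$.

Thus $E_N\ge\mathcal E_N-C/N$ for all $N$ above some constant. For smaller $N$, both energies are bounded, since $0\le E_N\le\frac12\operatorname{Tr}\Omega$ and (S9) holds. Enlarging $C$ completes the proof of the main result. ∎

## S3. Validity of the stability condition

### Arbitrary molecules at low concentration

By (S2), $e_n(a)\ge-C_1|a|^2$. Condition (2) therefore holds with $\sigma=C_1$ whenever $Ng^2\le\min_\nu\omega_\nu^2/(4C_1)$.

### One- and two-electron molecules at any concentration

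For one electron the spin is a spectator and is dropped. For two electrons the ground state is a singlet. In both cases the spatial ground state $\phi$ is strictly positive, and it is smooth away from the Coulomb singularities [20].

Take a smooth, compactly supported, normalized $\psi$, and put $E=\langle\psi|h(a)|\psi\rangle$. The diamagnetic inequality and the gap give

$$\big\||\psi|-\phi\big\|^2\le2E/\Delta .$$

The ground-state representation gives $E=\frac12\sum_t\|\mathcal D_t\psi\|^2$. Here $t$ runs over the electronic coordinates, and $\mathcal D_t=p_t+A_t+i(\partial_t\phi)/\phi$.

Fix a smooth nonzero cutoff $0\le\eta\le1$ in the molecular frame. Let it be supported in a ball of configuration space that has radius at most $1/k$ and avoids the singularities. In setting (A), the field $\mathbf B=\lambda k\mathbf A$ has magnitude $k|a|$, and across the ball it turns by at most one radian from its central direction. Its component $B_\parallel$ along that direction is therefore at least $k|a|/2$.

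For two orthogonal transverse coordinates of the first electron, $[\mathcal D_1,\mathcal D_2]=-iB_\parallel$. Consequently

$$\tfrac12k|a|\,\langle\psi|\eta|\psi\rangle\le\big|\langle\mathcal D_1^\dagger\eta\psi|\mathcal D_2\psi\rangle-\langle\mathcal D_2^\dagger\eta\psi|\mathcal D_1\psi\rangle\big|\le C(E+\sqrt E).$$

The last step uses that $\mathcal D_t^\dagger\eta-\eta\mathcal D_t$ is a bounded function independent of $a$.

If $E$ is below a fixed threshold, then $\langle\psi|\eta|\psi\rangle\ge\frac12\langle\phi|\eta|\phi\rangle$, and so $E\ge\gamma|a|^2$. Hence $e(a)\ge\sigma\min(|a|^2,1)$ in every position and orientation. For these molecules, Eqs. (4)–(7) hold with no stability assumption.

### Necessity

Suppose the left side of (2) is at most $-wN$ at some $a$, with $w>0$. Take the dressed photon vacuum displaced to $q=a/g$, times near-ground states of the $h_n(a)$. This trial state gives $E_N\le-wN+C\sqrt N$. The energy is then extensive and is no longer described by fluctuations about $a=0$.

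## S4. Discriminating strength

### Boundedness and saturation

In setting (A), $E_N=\frac12\operatorname{Tr}\Omega+E^{(2)}+O(1/N)$, and $\Omega$ does not depend on $\lambda$. Equation (5) follows from (S9), and Eq. (6) is Eq. (4) with $M=1$.

The ground state of a Coulomb molecule lies in the Sobolev space $H^2$, so $j_n\phi_n\in H^1$. Moreover $h/(h^2+u^2)\le Ch/(1+u^2)$ on the range of $Q$. Therefore

$$|\bar s_+-\bar s_-|\le C/(1+u^2).$$

For diamagnetic molecules, $\bar s_\pm(u)\ge\bar s_\pm(0)\ge2\sigma$. The integrand of Eq. (6) is thus dominated by $C/(1+u^2)$, which proves Eq. (7).

### Isotropic samples at long wavelength

After rotational averaging, the position along the helix is irrelevant, so we place the molecule at the origin. With $\mathbf P=\sum_i\mathbf p_i$ and $\mathbf L=-2\mathbf m$,

$$j=P_x+\tfrac12\lambda kL_x-\tfrac12\lambda k\sum_i(z_ip_{y,i}+y_ip_{z,i})+O(k^2).$$

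The cross term of $P_x$ with the symmetric, quadrupolar part averages to zero. Using $\mathbf P_{l0}=-i\epsilon_l\boldsymbol\mu_{l0}$, we find

$$\overline{|j_{l0}|^2}=\tfrac13\big(\epsilon_l^2|\boldsymbol\mu_{0l}|^2+2\lambda k\epsilon_lR_l\big)+O(k^2).$$

Sums over $l$ include the continuum. Insert this into Eq. (3), and use the sum rules $\frac23\sum_l\epsilon_l|\boldsymbol\mu_{0l}|^2=Z$ and $\sum_lR_l=0$. The result is

$$\bar s_\lambda=u^2\alpha+2\lambda k\,u^2\beta+k^2r(u)+O\!\Big(\frac{k^3}{1+u^2}\Big). \tag{S14}$$

The remainder has this form because $\phi$ decays exponentially [24], which makes $j\phi$ a smooth $H^1$-valued function of $\lambda k$. For the same reason, $|r|$ and $u^2|\beta|$ are at most $C/(1+u^2)$. As $\beta$ is bounded, it follows that $|\beta|\le C/(1+u^2)^2$. Also $\alpha\ge\gamma/(1+u^2)$. In this subsection the constants are independent of $k$.

The number $r(0)$ is minus the static magnetizability, so it is positive by assumption. For small $k$ we then have

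$$\bar s_\lambda\ge\gamma\,\frac{k^2+u^2}{1+u^2}.$$

For $u$ above a large multiple of $k$, this follows from (S14). For smaller $u$, it follows because $\bar s_\lambda$ increases with $u$.

Put $x=(\omega^2+u^2)/Ng^2$. The integrand of Eq. (6) equals $(\bar s_+-\bar s_-)/(x+\tilde s)$ for some $\tilde s$ between $\bar s_+$ and $\bar s_-$. The bounds above give, for all $x\ge0$,

$$\left|\frac{\bar s_+-\bar s_-}{x+\tilde s}-\frac{4ku^2\beta}{x+u^2\alpha}\right|\le C\left(\frac{k^2}{1+u^2}+\frac{k^3}{k^2+u^2}\right).$$

The right side integrates to $O(k^2)$, which proves Eq. (8).

For the two-mode field, rotations about $z$ rotate $\mathbf f_1$ and $\mathbf f_2$ into each other. The averaged $2\times2$ response is therefore a multiple of the identity, and the splitting doubles.

### Bound for a band of chiral transitions

Let $F_l=\frac23\epsilon_l|\boldsymbol\mu_{0l}|^2$ and $\bar\epsilon^2=(\epsilon_-^2+\epsilon_+^2)/2$. Condon's rule reads $\sum_lF_l\xi_l/\epsilon_l=0$. It allows us to subtract a constant from each resolvent:

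$$k\beta=\omega\sum_l\frac{\xi_l}{\epsilon_l}\,\frac{F_l}{\epsilon_l^2+u^2}\left(1-\frac{\epsilon_l^2+u^2}{\bar\epsilon^2+u^2}\right).$$

Since $\alpha=\sum_lF_l/(\epsilon_l^2+u^2)$, we obtain

$$\frac{k|\beta|}{\alpha}\le\frac{\omega\xi_0}{\epsilon_-}\,\frac{\epsilon_+^2-\epsilon_-^2}{2(\bar\epsilon^2+u^2)} .$$

Integrating, and using $2\bar\epsilon\ge\epsilon_++\epsilon_-$, proves Eq. (9).

Now take a spectrum of two transitions at $\epsilon_\pm$, with equal $F_l$, $\xi_+=-\xi_0$ and $\xi_-=\xi_0\epsilon_-/\epsilon_+$. It obeys Condon's rule, and the limit in Eq. (8) is

$$\xi_0\,\frac{\omega}{\epsilon_+}\,\frac{\epsilon_+^2-\epsilon_-^2}{2\bar\epsilon}.$$

Its ratio to the bound (9) tends to one as the band narrows.

### Inverting a single molecule

Interpolate linearly between the responses of two samples that differ in one molecule, and let $\Delta s$ be the change in that molecule's response. By (S7), along the interpolation

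$$\omega^2+u^2+g^2\sum_ns_n\ge(1-\kappa^2)\Omega^2+u^2 .$$

Differentiating Eq. (4) along the interpolation bounds the change in $\mathcal E_N$ by

$$Cg^2\int_0^\infty\frac{\|\Delta s(u)\|}{\Omega_{\min}^2+u^2}\,du,$$

where $\Omega_{\min}$ is the smallest dressed frequency encountered.

In setting (A), the $d_n$ term cancels, so $\int\|\Delta s\|\,du\le C$, and $g^2/\Omega^2\le1/N$. In setting (B), $\|\Delta s\|\le C$ and $g^2\le G/N$. In both cases $\mathcal E_N$, and hence $E_N$, changes by at most $C/N$.

Weight each configuration of handedness by $e^{-E_N/k_BT}$, assuming (2) for all of them. Given all other molecules, the mean handedness $\pm1$ of any one molecule is at most $\tanh(C/2Nk_BT)$ in magnitude. Summing over the molecules gives Eq. (10).

## S5. Consistency with earlier results

At small $Ng^2$, Eq. (8) reduces to

$$\delta E^{(1)}=\tfrac23Ng^2k\sum_l\frac{R_l}{\epsilon_l+\omega}.$$

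This has the linear growth found in Ref. [4] and the form of the second-order shift in Ref. [6].

For aligned emitters of frequency $\omega_m$, without quadrupole and self-magnetization terms, the polariton frequencies of Ref. [4] satisfy

$$\Omega_+^2+\Omega_-^2=\omega^2+\omega_m^2+2Ng^2\omega_m\mu^2+4\lambda Ng^2kR .$$

The last term makes the upper polariton depend on handedness at order $\sqrt N$. It is proportional to the total rotatory strength $R$ of the emitter. The corresponding sum here is $\operatorname{Tr}K=\Omega^2+\sum_l\epsilon_l^2$, which contains no such term.

The two-mode Hamiltonian of Ref. [5], without intermolecular Coulomb terms, is setting (A) with $M=2$. Our proof also applies in a finite orbital basis, since it uses only the properties listed in Section S1 and condition (2). Whenever these hold, the exact splitting of that Hamiltonian is bounded, and a $\sqrt N$ fit can describe only a finite range of $N$. We have not recomputed the coupled-cluster data.
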